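\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Db}{\mathbf D^b}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Derived equivalences of non-projective crepant resolutions}
\author{Claude}
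\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the conjecture of Bondal, Orlov and Kawamata on crepant birational maps when no projectivity is assumed. We prove it for all smooth algebraic spaces of dimension three. In higher dimensions we prove it for all toric crepant resolutions of a toric variety with quasi-symmetric singularities, including resolutions that no chain of toric flops connects.
\end{abstract}

\maketitle

\section{Introduction}

Two smooth varieties with the same canonical divisor on a common resolution are expected to have equivalent derived categories of coherent sheaves. This was conjectured by Bondal and Orlov \cite{BO} and by Kawamata \cite{Ka1}. Van den Bergh \cite[\S1.1]{VdB} states the following variant: any two crepant resolutions of a normal Gorenstein variety, by schemes or by Deligne--Mumford stacks, are derived equivalent. He records that it is known in dimension at most three and for toric varieties under projectivity hypotheses, which he considers probably unnecessary. The subject of this paper is the removal of these hypotheses. We work over $\C$ and write $\Db(X)$ for the bounded derived category of coherent sheaves on $X$.

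In dimension three we remove them completely.

\smallskip
\noindent
{\bf Theorem \ref{threefolds}.} \emph{Every K-equivalence $X\dashrightarrow X'$ of smooth separated three-dimensional algebraic spaces is a composition of flops of irreducible curves. The categories $\Db(X)$ and $\Db(X')$ are equivalent.}

\smallskip
The version for stacks follows, see Corollary \ref{stacks}. For projective threefolds the theorem is due to Bridgeland \cite{Br} and Kawamata \cite{Ka1}. When the canonical classes are nef, the factorization into flops is a theorem of Koll\'ar \cite{Ko}, whose paper also treats analytic threefolds. We follow his plan of directing the flops by a divisor which exists only near the exceptional curves. The step that must be carried out without any global positivity is the contraction of a curve on which this divisor is negative.

In higher dimensions such a plan fails already in toric geometry. Toric crepant resolutions correspond to triangulations of a lattice polytope, and the projective ones correspond to regular triangulations. Regular triangulations are connected by bistellar flips, which is what the theorem of Kawamata \cite{Ka2,Ka3} rests on. Arbitrary triangulations need not be, by the examples of Santos \cite{Sa} and Liu \cite{Liu}.

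Our second result produces equivalences with no factorization at all. Fix vectors $v_1,\dots,v_n$ in a lattice. We call a cone generated by some of them \emph{balanced} if the Gale dual of the vectors lying in it is quasi-symmetric, that is, if the dual vectors on each line through the origin add up to zero. Cones over Lawrence polytopes and over simplicial prisms are balanced.

\smallskip
\noindent
{\bf Theorem \ref{toric}.} \emph{Let $\Pi$ be a fan all of whose cones are balanced. Then the smooth toric Deligne--Mumford stacks $\XX_\Sigma$, for all simplicial refinements $\Sigma$ of $\Pi$ with rays among the $v_i$, have equivalent derived categories.}

\smallskip
Neither $\Pi$ nor $\Sigma$ is required to carry a strictly convex support function. Together with Liu's example this gives the following.

\smallskip
\noindent
{\bf Corollary \ref{noflops}.} \emph{There is an affine Gorenstein toric variety whose toric crepant resolutions by smooth Deligne--Mumford stacks are all derived equivalent, but are not all connected by toric flops.}

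\smallskip
The proof of Theorem \ref{toric} uses the line bundles whose classes lie in a zonotope. They were introduced by \v Spenko and Van den Bergh \cite{SV}. Halpern-Leistner and Sam \cite{HLS} proved that they form a tilting bundle on each generic GIT quotient, and studied what happens when the zonotope is moved. For a single cone and a regular triangulation our theorem is contained in their work. A non-regular triangulation is not a GIT quotient and has no Kempf--Ness stratification. We use instead two properties of every triangulation: the vertices in an open half-space span a contractible or empty subcomplex, and the two sides of a linear relation are never both simplices.

Section \ref{sec2} deals with threefolds and is independent of the rest. Section \ref{sec3} treats a single balanced cone, and Section \ref{sec4} glues the resulting equivalences over a fan. We do not settle the toric case without the balancing condition. This is discussed in Section \ref{sec5}.

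\section{K-equivalences of smooth threefolds}\label{sec2}

In this section a \emph{threefold} is a smooth connected separated algebraic space of dimension three and of finite type over $\C$. A birational map $\varphi\colon X\dashrightarrow X'$ of threefolds is a \emph{K-equivalence} if it is resolved by proper birational morphisms $X\leftarrow T\to X'$, with $T$ smooth, such that $K_{T/X}=K_{T/X'}$ as divisors. For example, two proper crepant resolutions of the same variety are K-equivalent.

We will use the negativity lemma \cite[Lemma 3.39]{KM}, which is \'etale local on the target. Let $h$ be a proper birational morphism of normal spaces and let $D$ be an $h$-exceptional Cartier divisor such that $-D$ is $h$-nef. Then $D$ is effective, and its support contains every fibre that it meets.

Fix a K-equivalence $\varphi$. Let $\Gamma$ be the normalization of the closure of its graph, with projections $p\colon\Gamma\to X$ and $q\colon\Gamma\to X'$. The map $\Gamma\to X\times X'$ is finite. Denote by $Z\subset X$ and $Z'\subset X'$ the sets of points over which $p$, respectively $q$, has a fibre of positive dimension.

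\begin{lemma}\label{locus}
We have $p^{-1}(Z)=q^{-1}(Z')$, and $\varphi$ restricts to an isomorphism $X\setminus Z\cong X'\setminus Z'$. Every irreducible component $C$ of $Z$ is a complete curve with $K_X\cdot C=0$. The same holds for $Z'$.
\end{lemma}

\begin{proof}
The set $Z$ is closed of dimension at most one, and $p$ is an isomorphism over its complement. Thus $\varphi$ is a morphism on $X\setminus Z$. Its Jacobian does not vanish there, because $K_{T/X}=K_{T/X'}$. So $q$ is \'etale on $p^{-1}(X\setminus Z)$. Since the fibres of $q$ are connected, this set does not meet $q^{-1}(Z')$. By symmetry we get the first assertion.

It follows that each point of $p^{-1}(Z)$ lies on a complete curve contracted by $q$. Such a curve maps finitely to $Z$, and $p^*K_X=q^*K_{X'}$ has degree zero on it. This gives the remaining assertions.
\end{proof}

There may be no divisor on $X'$ which is positive on all components of $Z'$, but there is one near $Z'$ in the analytic topology. Choose a small piece of a smooth surface transverse to each component at a general point. The union of these pieces defines a divisor $H'$ on a sufficiently small analytic neighbourhood $O'$ of $Z'$, and $H'$ is ample on $Z'$.

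By Lemma \ref{locus} there is an open set $O\supset Z$ with $p^{-1}(O)=q^{-1}(O')$. Put $H=p_*q^*H'$. This is a Cartier divisor on the manifold $O$. Define $E$ by
\begin{equation}\label{E}
p^*H=q^*H'+E.
\end{equation}
The divisor $E$ is an integral combination of components of $p^{-1}(Z)$. We therefore regard it as an algebraic Cartier divisor on the whole of $\Gamma$.

\begin{lemma}\label{negative}
There are $k>0$ and an ideal $\bb\subset\OO_X$ with zero set $Z$ such that $\Gamma$ is the blowup of $\bb$ and $\bb\OO_\Gamma=\OO_\Gamma(-kE)$. In particular, $E$ is effective. If $Z\neq\emptyset$, then $H\cdot C<0$ for some component $C$ of $Z$.
\end{lemma}

\begin{proof}
The fibres of $p$ over $Z$ map finitely to $Z'$, so $-E$ is $p$-ample by \eqref{E}. For sufficiently divisible $k$ the algebra $\bigoplus_{j\ge0}p_*\OO_\Gamma(-jkE)$ is generated by $\bb=p_*\OO_\Gamma(-kE)$. The sheaf $\bb$ is an ideal, because its sections are rational functions which are regular outside $Z$. It is trivial outside $Z$, and it is not trivial at a point of $Z$ since its blowup is not an isomorphism there.

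Suppose that $H$ is nonnegative on all components of $Z$. Then \eqref{E} shows that $E$ is $q$-nef. It is also $q$-exceptional, so $-E$ is effective by the negativity lemma. Hence $E=0$ and $Z=\emptyset$.
\end{proof}

The next proposition takes the place of the cone and contraction theorems. No extremality condition is imposed on the curve.

\begin{proposition}\label{contraction}
Let $C$ be a component of $Z$ with $H\cdot C<0$. Then there is a proper morphism $f\colon X\to\overline X$ to a normal algebraic space which contracts $C$ to a point and is an isomorphism outside $C$.
\end{proposition}

\begin{proof}
Consider the projective scheme
\[
F=\Gamma\times_XC=\Proj_C\bigoplus_{j\ge0}\bb^j\otimes\OO_C .
\]
The reduced scheme of $F$ is finite over $C\times Z'$. By \eqref{E} the restriction of $\OO_F(1)$ to it is the pullback of the ample bundle $\OO_C(-kH)\boxtimes\OO_{Z'}(kH')$. Thus $\OO_F(1)$ is ample.

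Let $A$ be a very ample line bundle on $C$. For $j\gg0$ the direct image of $\OO_F(j)$ on $C$ is $\bb^j\otimes\OO_C$, and its higher direct images vanish. Serre vanishing on $F$ then gives
\[
H^1(C,\bb^j\otimes A^{-2})=H^1(F,\OO_F(j)\otimes p^*A^{-2})=0
\]
for $j\gg0$. Fix such a $j$. The sheaf $\bb^j\otimes A^{-1}$ on $C$ is $0$-regular, hence globally generated, so there is a surjection $A^{\oplus s}\to\bb^j\otimes\OO_C$.

We now discard the other components of $Z$. Let $I_C$ be the ideal of $C$ and put $J=\bb^j+I_C^r$, where $r$ is so large that $J=\bb^j$ at the generic point of $C$. The zero set of $J$ is $C$, and the composition
\begin{equation}\label{generic}
A^{\oplus s}\longrightarrow\bb^j\otimes\OO_C\longrightarrow J\otimes\OO_C
\end{equation}
is surjective at the generic point of $C$.

We claim that the tautological class $\xi$ on $P=\Proj_C\operatorname{Sym}(J\otimes\OO_C)$ is ample. Denote by $\alpha$ the pullback to $P$ of the class of $A$. The class $\xi-\alpha$ is positive on curves in the fibres of $P\to C$. By \eqref{generic} it has a nonzero section on every irreducible curve that dominates $C$. So it is nef. Since $\xi$ is relatively ample, $\xi+l\alpha$ is ample for $l\gg0$. Therefore
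\[
(l+1)\xi=(\xi+l\alpha)+l(\xi-\alpha)
\]
is ample, as claimed.

Let $\widetilde X\to X$ be the blowup of $J$ and let $D$ be its exceptional Cartier divisor. The reduced scheme of $D$ is a closed subscheme of $P$, on which $-D$ restricts to $\xi$. Thus $D$ is proper with ample conormal bundle. By Artin's contraction theorem \cite[Theorems 3.1 and 6.2]{Ar}, such a divisor can be contracted to a point by a proper morphism of algebraic spaces which is an isomorphism outside $D$. This morphism is constant on the fibres of $\widetilde X\to X$, so it factors through the normal space $X$. It remains to normalize the target.
\end{proof}

\begin{proposition}\label{flop}
Let $f\colon X\to\overline X$ be as in Proposition \ref{contraction}. Then $f$ has a flop $X^+\to\overline X$, where $X^+$ is a threefold with a single exceptional curve $C^+$. The map $X\dashrightarrow X^+$ is a K-equivalence, and the strict transform $H^+$ of $H$ satisfies $H^+\cdot C^+>0$. The structure sheaf of $X\times_{\overline X}X^+$ is the kernel of an equivalence $\Db(X)\cong\Db(X^+)$.
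\end{proposition}

\begin{proof}
A local divisor transverse to $C$ is quasi-finite over $\overline X$. Over the henselization at $f(C)$ it has a finite component, which is a relatively ample divisor. So $f$ is projective over an affine \'etale neighbourhood of $f(C)$. We choose this neighbourhood to have a single point over $f(C)$.

As $K_X\cdot C=0$, over this neighbourhood $f$ is a flopping contraction of a smooth quasi-projective variety. By \cite[Theorem 2.4]{Ko} its flop exists, is smooth, and has an irreducible exceptional curve. The flop reverses the sign of the intersection with any divisor defined near the curve. It changes nothing away from $f(C)$, so it glues with $X\setminus C$ to an algebraic space $X^+$ which is proper over $\overline X$.

For a flop of smooth quasi-projective threefolds, the structure sheaf of the fibre product gives an equivalence by \cite{Br,Ch}. The functor with this kernel and its right adjoint commute with \'etale base change on $\overline X$. Thus the unit and the counit of the adjunction are isomorphisms \'etale locally on $\overline X$, hence globally.
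\end{proof}

\begin{theorem}\label{threefolds}
Every K-equivalence $X\dashrightarrow X'$ of smooth separated three-dimensional algebraic spaces is a composition of flops of irreducible curves. The categories $\Db(X)$ and $\Db(X')$ are equivalent.
\end{theorem}

\begin{proof}
For an irreducible curve $R\subset X$ let $\nu_R$ be the divisorial valuation obtained by blowing up its generic point. It is the only divisorial valuation with centre $R$ and discrepancy one. Put
\[
\mu(\varphi)=\sum_{R\subset X}\nu_R(E).
\]
Only components of $Z$ contribute, and $\mu(\varphi)$ is a nonnegative integer by Lemma \ref{negative}.

If $Z=\emptyset$, then $\var\varphi$ is an isomorphism. Otherwise Lemma \ref{negative} provides a curve $C\subset Z$ with $H\cdot C<0$, and we flop it by Propositions \ref{contraction} and \ref{flop}. We obtain a K-equivalence $\varphi^+\colon X^+\dashrightarrow X'$. Its exceptional set in $X'$ is contained in $Z'$, so we may keep the same $H'$. Let $E^+$ be the corresponding divisor \eqref{E}. It suffices to prove that $\mu(\varphi^+)<\mu(\varphi)$.

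On a common resolution, $E-E^+$ is the difference of the pullbacks of $H$ and $H^+$. It is supported over the point $f(C)$. Since $H\cdot C<0<H^+\cdot C^+$, its negative is nef and not numerically trivial over $\overline X$. By the negativity lemma, $\nu(E^+)<\nu(E)$ for every divisorial valuation $\nu$ centred at $f(C)$.

The valuation $\nu_{C^+}$ has discrepancy one over $X^+$, hence over $X$. Its centre on $X$ lies in $C$. This centre is not a point, because valuations centred at a point of a smooth threefold have discrepancy at least two. Thus $\nu_{C^+}=\nu_C$. The corresponding term of $\mu$ strictly decreases, and the other terms do not change.
\end{proof}

\begin{remark}\label{overY}
Suppose that $\varphi$ commutes with morphisms to a separated space $Y$. Each component of $Z$ is the image of a curve contracted by $q$, so it maps to a point of $Y$. Consequently all the flops take place over $Y$, and the kernel of the equivalence is supported on $X\times_YX'$.
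\end{remark}

By a crepant resolution of a normal Gorenstein variety $Y$ we now mean a proper morphism $\rho\colon\XX\to Y$ from a smooth irreducible Deligne--Mumford stack which is an isomorphism over a dense open subset and satisfies $K_\XX=\rho^*K_Y$.

\begin{corollary}\label{stacks}
Any two crepant resolutions of a three-dimensional normal Gorenstein variety are derived equivalent.
\end{corollary}

\begin{proof}
The canonical bundle of $\XX$ is pulled back from $Y$, so the stabilizers act trivially on it. Thus, \'etale locally on its coarse space, $\XX$ is the quotient of a smooth affine threefold by a finite group preserving a volume form. By \cite{BKR} the main component of the Hilbert scheme of clusters on such a chart is a crepant resolution, and its universal family gives a derived equivalence. These schemes are the \'etale base changes of one component of the Hilbert space of $\XX$, see \cite{CT}. As in Proposition \ref{flop}, it follows that $\XX$ is derived equivalent to a crepant resolution of $Y$ by an algebraic space. Now apply Theorem \ref{threefolds}.
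\end{proof}

\section{Tilting bundles over a balanced cone}\label{sec3}

Let $N$ be a lattice with dual $M$. Fix nonzero vectors $v_1,\dots,v_n\in N$ which span $N_\R$ and generate distinct rays. We embed $M$ in $\Z^n$ by $m\mapsto(\langle m,v_i\rangle)_i$ and denote by $G\subset(\C^*)^n$ the subgroup with character group $\Z^n/M$. The standard basis of $\Z^n$ is $e_1,\dots,e_n$, and $e_I=\sum_{i\in I}e_i$.

All cones below are strictly convex and are generated by some of the $v_i$. We identify a simplicial fan $\Sigma$ of such cones with a simplicial complex on $\{1,\dots,n\}$, in which some indices may be unused. The associated toric stack \cite{BCS,Ji} is
\[
\XX_\Sigma=[U_\Sigma/G],\qquad U_\Sigma=\big\{x\in\A^n \;\big|\; \{i : x_i=0\}\in\Sigma\big\}.
\]
Each $a\in\Z^n$ defines a line bundle $\OO(a)$ on $[\A^n/G]$. Its sections are spanned by the monomials $x^r$ with $r\in a+M$. We use the same symbol for its restrictions to open substacks.

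For a cone $\sigma$ we put
\[
A_\sigma=\{i : v_i\in\sigma\},\qquad U_\sigma=\{x\in\A^n : x_i\neq0\text{ for all }i\notin A_\sigma\}.
\]
Let $V_\sigma$ be the quotient of $\R^n$ by the span of $M$ and of the $e_i$ with $i\notin A_\sigma$. Let $\pi_\sigma\colon\R^n\to V_\sigma$ be the projection. The vectors $\beta_i=\pi_\sigma(e_i)$, $i\in A_\sigma$, form the Gale dual of the $v_i$, $i\in A_\sigma$.

\begin{definition}
The cone $\sigma$ is \emph{balanced} if $\sum_{\beta_i\in\ell}\beta_i=0$ for every line $\ell\subset V_\sigma$ through the origin.
\end{definition}

For the rest of this section $\sigma$ is balanced, $\Sigma$ is an arbitrary simplicial fan with support $\sigma$, and we write $V$ and $\pi$ for $V_\sigma$ and $\pi_\sigma$. Then $U_\Sigma$ is open in $U_\sigma$. Note that $\sum\beta_i=0$. This means that the $v_i$, $i\in A_\sigma$, lie in an affine hyperplane which misses the origin. So $\Sigma$ is a triangulation of their convex hull $Q$.

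Following \cite{SV,HLS}, we introduce the zonotope
\[
\nabla_\sigma=\sum_{i\in A_\sigma}\big[-\tfrac14,\tfrac14\big]\beta_i\subset V
\]
and, for $c\in V$, the set
\[
W_\sigma(c)=\{a\in\Z^n : \pi(a)\in c+\nabla_\sigma\}.
\]
The zonotope is full-dimensional. The hyperplanes spanned by its facets are rational with respect to the lattice $\pi(\Z^n)$, so their translates by this lattice form a locally finite arrangement. We call $c$ \emph{generic} if it lies outside the arrangement. In this case the boundary of $c+\nabla_\sigma$ contains no lattice points. The elements of $W_\sigma(c)$ define finitely many isomorphism classes of line bundles on $[U_\sigma/G]$.

\begin{lemma}\label{vanishing}
Let $c$ be generic and let $a,b\in W_\sigma(c)$. Then the restriction map
\[
H^*([U_\sigma/G],\OO(b-a))\longrightarrow H^*(\XX_\Sigma,\OO(b-a))
\]
is an isomorphism. In particular, both sides vanish in positive degrees.
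\end{lemma}

\begin{proof}
Both sides are graded by the exponents $r\in b-a+M$. Fix $r$, put $I=\{i\in A_\sigma : r_i<0\}$, and let $\Sigma_I$ be the full subcomplex of $\Sigma$ on $I$. Since $U_\sigma$ is affine, the component of degree $r$ on the left is $\C x^r$ if $I=\emptyset$, and is zero otherwise. By \cite[Theorem 9.1.3]{CLS}, applied to the toric variety $U_\Sigma$, the component of degree $r$ of $H^s$ on the right is the reduced cohomology $\widetilde H^{s-1}(\Sigma_I,\C)$. For $I=\emptyset$ this again gives $\C x^r$. So we have to show that $\Sigma_I$ is contractible when $I\neq\emptyset$.

The point $\pi(r)=\pi(b)-\pi(a)$ lies in the interior of $2\nabla_\sigma$. As $\sum\beta_i=0$, this interior is
\[
\sum_{i\in A_\sigma}\big(-\tfrac12,\tfrac12\big)\beta_i=\sum_{i\in A_\sigma}(-1,0)\,\beta_i .
\]
Hence there is $m\in M_\R$ with $-1<r_i+\langle m,v_i\rangle<0$ for all $i\in A_\sigma$. The $r_i$ are integers, so $\langle m,v_i\rangle>0$ for $i\in I$, and $\langle m,v_i\rangle<0$ for $i\in A_\sigma\setminus I$.

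Consider the set $Q\cap\{m>0\}$. Each of its points has a nonzero barycentric coordinate, with respect to $\Sigma$, at some vertex in $I$. Let us scale the coordinates at the vertices outside $I$ down to zero, renormalizing their total sum to one. The function $m$ stays positive, so this is a deformation retraction of $Q\cap\{m>0\}$ onto $\Sigma_I$. If $I\neq\emptyset$, this set is nonempty and convex, and therefore $\Sigma_I$ is contractible.
\end{proof}

\begin{lemma}\label{sides}
Let $\lambda$ be a nonzero linear function on $V$, and put
\[
I_\pm=\{i\in A_\sigma : \pm\lambda(\beta_i)>0\}.
\]
Then at least one of $I_+$ and $I_-$ is not a simplex of $\Sigma$.
\end{lemma}

\begin{proof}
Both sets are nonempty, because the $\beta_i$ span $V$ and add up to zero. The function $\lambda\circ\pi$ vanishes on $M$, which means that
\[
\sum_{i\in I_+}\lambda(\beta_i)\,v_i=\sum_{i\in I_-}|\lambda(\beta_i)|\,v_i .
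\]
If both sets were simplices, two distinct cones of $\Sigma$ would have a common point in their relative interiors.
\end{proof}

Which of the two sets is a non-simplex depends on $\Sigma$. For a regular triangulation it can be read off from the sign of $\lambda$ on an ample class, while in general there is no such rule. The wall-crossing argument below, which is modelled on \cite{HLS}, works with either one.

\begin{lemma}\label{generation}
For generic $c$ the line bundles $\OO(a)$, $a\in W_\sigma(c)$, generate $\Db(\XX_\Sigma)$ as a thick subcategory.
\end{lemma}

\begin{proof}
Let $\mathcal D(c)$ be the thick subcategory they generate. We will show that it does not depend on the generic point $c$. This suffices. Indeed, every $a$ lies in $W_\sigma(c)$ for $c$ close to $\pi(a)$, so $\mathcal D(c)$ will contain all $\OO(a)$. Every coherent sheaf on $\XX_\Sigma$ extends to $[\A^n/G]$, where it has a finite resolution by sums of these line bundles.

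The set $W_\sigma(c)$ is constant on the chambers of the arrangement, so we only need to compare two adjacent chambers. Let $c_0$ be a point of their common wall which lies on no other hyperplane. Let $\lambda$ be a nonzero linear function which is constant on the wall. By Lemma \ref{sides} we may choose its sign so that $I_+\notin\Sigma$. Pick points $c_\pm$ of the two chambers, close to $c_0$, with $\pm\lambda(c_\pm-c_0)>0$.

Denote by $F_-$ and $F_+$ the facets of $c_0+\nabla_\sigma$ on which $\lambda$ is minimal and maximal. By the choice of $c_0$, all lattice points on the boundary of $c_0+\nabla_\sigma$ lie in the relative interiors of these facets. Let $W^\circ$, $W^-$ and $W^+$ consist of those $a$ for which $\pi(a)$ lies in the interior of $c_0+\nabla_\sigma$, in $F_-$, and in $F_+$ respectively. Then
\[
W_\sigma(c_-)=W^\circ\sqcup W^-,\qquad W_\sigma(c_+)=W^\circ\sqcup W^+ .
\]

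For a line $\ell\not\subset\ker\lambda$ let $s_\ell$ be the sum of the $\beta_i\in\ell$ with $i\in I_+$. Since $\sigma$ is balanced, the vectors on $\ell$ contribute the segment $[-\frac12,\frac12]s_\ell$ to $\nabla_\sigma$. It follows that
\begin{equation}\label{sweep}
c_0+\nabla_\sigma=F_-+\sum_{\ell\not\subset\ker\lambda}[0,1]\,s_\ell,\qquad F_+=F_-+\pi(e_{I_+}).
\end{equation}
In particular, $a\mapsto a+e_{I_+}$ is a bijection from $W^-$ to $W^+$.

Let $a\in W^-$ and let $J$ be a nonempty proper subset of $I_+$. By \eqref{sweep} the point $\pi(a+e_J)$ lies in $c_0+\nabla_\sigma$. The value of $\lambda$ at this point is strictly between its values on $F_-$ and $F_+$. Hence $a+e_J\in W^\circ$.

Since $I_+\notin\Sigma$, the coordinates $x_i$, $i\in I_+$, have no common zeros on $U_\Sigma$. So their Koszul complex
\[
0\to\OO(a)\to\bigoplus_{i\in I_+}\OO(a+e_i)\to\cdots\to\bigoplus_{\substack{J\subset I_+\\ |J|=s}}\OO(a+e_J)\to\cdots\to\OO(a+e_{I_+})\to0
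\]
is exact on $\XX_\Sigma$. All of its middle terms come from $W^\circ$. Thus $\OO(a)\in\mathcal D(c_+)$ and $\OO(a+e_{I_+})\in\mathcal D(c_-)$ for all $a\in W^-$, which gives $\mathcal D(c_-)=\mathcal D(c_+)$.
\end{proof}

Denote by $\WW_\sigma(c)$ the thick subcategory of $\Db([U_\sigma/G])$ generated by the line bundles $\OO(a)$, $a\in W_\sigma(c)$. Its definition does not involve $\Sigma$.

\begin{proposition}\label{local}
Let $\sigma$ be balanced and let $c$ be generic. For every simplicial fan $\Sigma$ with support $\sigma$ the restriction functor $\WW_\sigma(c)\to\Db(\XX_\Sigma)$ is an equivalence. The direct sum of the distinct line bundles $\OO(a)$, $a\in W_\sigma(c)$, is a tilting bundle on $\XX_\Sigma$.
\end{proposition}

\begin{proof}
The functor is fully faithful by Lemma \ref{vanishing}. Its source is idempotent complete, so its essential image is thick. This image is the whole category by Lemma \ref{generation}. The last assertion follows from the same two lemmas.
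\end{proof}

\section{Toric stacks over a fan of balanced cones}\label{sec4}

Let $\Pi$ be a fan of balanced cones, not necessarily simplicial, and put $U_\Pi=\bigcup_{\sigma\in\Pi}U_\sigma$. We have $U_\sigma\cap U_\tau=U_{\sigma\cap\tau}$. If $\Sigma$ is a simplicial refinement of $\Pi$, then $U_\Sigma$ is open in $U_\Pi$. Its intersection with $U_\sigma$ is $U_{\Sigma|\sigma}$, where $\Sigma|\sigma$ is the induced subdivision of $\sigma$.

Choose $c\in\R^n$ such that $\pi_\sigma(c)$ is generic for all $\sigma\in\Pi$. We abbreviate $W_\sigma(\pi_\sigma(c))$ and $\WW_\sigma(\pi_\sigma(c))$ to $W_\sigma$ and $\WW_\sigma$. Let
\[
\WW_\Pi\subset\Db([U_\Pi/G])
\]
be the full subcategory of objects whose restriction to $[U_\sigma/G]$ lies in $\WW_\sigma$ for every $\sigma\in\Pi$.

\begin{lemma}\label{faces}
If $\tau$ is a face of $\sigma\in\Pi$, then restriction to $[U_\tau/G]$ sends $\WW_\sigma$ to $\WW_\tau$.
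\end{lemma}

\begin{proof}
The projection $\pi_\tau$ factors through $\pi_\sigma$, and the induced map $V_\sigma\to V_\tau$ sends $\nabla_\sigma$ onto $\nabla_\tau$. Hence $W_\sigma\subset W_\tau$.
\end{proof}

\begin{theorem}\label{toric}
Let $\Pi$ be a fan all of whose cones are balanced. Then the smooth toric Deligne--Mumford stacks $\XX_\Sigma$, for all simplicial refinements $\Sigma$ of $\Pi$ with rays among the $v_i$, have equivalent derived categories.
\end{theorem}

\begin{proof}
We prove that the restriction $\WW_\Pi\to\Db(\XX_\Sigma)$ is an equivalence, by induction on the number of cones of $\Pi$. If $\Pi$ consists of the faces of one cone $\sigma$, then $\WW_\Pi=\WW_\sigma$ by Lemma \ref{faces}, and Proposition \ref{local} applies.

Otherwise pick a maximal cone $\sigma$. Let $\Pi_1=\Pi\setminus\{\sigma\}$, let $\Pi_2$ be the fan of faces of $\sigma$, and let $\Pi_{12}=\Pi_1\cap\Pi_2$. The statement holds for these three fans, with the same $c$. The sets $U_{\Pi_1}$ and $U_{\Pi_2}$ cover $U_\Pi$ and intersect in $U_{\Pi_{12}}$.

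For two objects of $\WW_\Pi$, consider the Mayer--Vietoris triangle of this cover which computes $\mathbf R\!\operatorname{Hom}$ between them. It maps to the analogous triangle on $\XX_\Sigma$. By induction this map is an isomorphism on the terms coming from $\Pi_1$, $\Pi_2$ and $\Pi_{12}$. So the restriction functor is fully faithful.

Now let $\mathcal F\in\Db(\XX_\Sigma)$. Its restrictions to the two open substacks lift to objects $\mathcal F_1\in\WW_{\Pi_1}$ and $\mathcal F_2\in\WW_{\Pi_2}$. By full faithfulness for $\Pi_{12}$, the identity of $\mathcal F$ lifts to an identification of both $\mathcal F_1$ and $\mathcal F_2$ with one object $\mathcal F_{12}$ on $[U_{\Pi_{12}}/G]$. Denote the open embeddings into $[U_\Pi/G]$ by $j_1$, $j_2$, $j_{12}$, and define $\widetilde{\mathcal F}$ by the exact triangle
\[
\widetilde{\mathcal F}\longrightarrow \mathbf Rj_{1*}\mathcal F_1\oplus\mathbf Rj_{2*}\mathcal F_2\longrightarrow\mathbf Rj_{12*}\mathcal F_{12},
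\]
where the second arrow is the difference of the natural maps. The object $\widetilde{\mathcal F}$ restricts to $\mathcal F_1$ and $\mathcal F_2$, so it belongs to $\WW_\Pi$. On $\XX_\Sigma$ the second arrow becomes the one in the Mayer--Vietoris triangle of $\mathcal F$. Thus $\widetilde{\mathcal F}$ restricts to $\mathcal F$.
\end{proof}

\begin{example}\label{prisms}
Let $K$ be any triangulation of a lattice polytope. Let $\Pi$ be the fan over the prisms $\delta\times[0,1]$, $\delta\in K$, placed at height one, and let the $v_i$ be their vertices. On the cone over one prism, each barycentric coordinate of $\delta$ is a linear function. It equals $1$ at the two ends of one vertical edge and $0$ at the other vertices. So the Gale dual vectors come in opposite pairs, and the cones of $\Pi$ are balanced. Hence all triangulations that refine $K\times[0,1]$ without new vertices give derived equivalent stacks. If $K$ is unimodular, these stacks are smooth varieties. Triangulations of such products underlie the constructions of \cite{Sa}.
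\end{example}

\begin{example}\label{lawrence}
Let $w_1,\dots,w_s\in\Z^d$ be primitive vectors that span $\R^d$, and let $\epsilon_1,\dots,\epsilon_s$ be the standard basis of $\Z^s$. The Lawrence polytope of the $w_j$ is the convex hull of the points $(0,\epsilon_j)$ and $(w_j,\epsilon_j)$ of $\Z^d\oplus\Z^s$. These are its only lattice points, and we take them as the $v_i$. The cone $\sigma$ over this polytope defines an affine Gorenstein toric variety. The last $s$ coordinate functions show, as above, that $\sigma$ is balanced. The toric crepant resolutions of this variety by smooth Deligne--Mumford stacks are the $\XX_\Sigma$ for all triangulations $\Sigma$ of the polytope. They are all derived equivalent by Theorem \ref{toric}.
\end{example}

A toric flop between two such resolutions passes through a partial resolution of the affine toric variety, so the two triangulations refine a common polyhedral subdivision. For an elementary flop this is the subdivision associated with a bistellar flip.

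\begin{corollary}\label{noflops}
There is an affine Gorenstein toric variety whose toric crepant resolutions by smooth Deligne--Mumford stacks are all derived equivalent, but are not all connected by toric flops.
\end{corollary}

\begin{proof}
Here a toric flop is understood to be an elementary one. By the Cayley trick \cite{HRS}, the poset of subdivisions of the Lawrence polytope is isomorphic to the poset of zonotopal tilings of $\sum_j[0,1]w_j$. Triangulations correspond to fine tilings, and flips correspond to flips. Liu \cite{Liu} constructed a configuration of vectors in general position in $\R^3$ for which the flip graph of fine tilings is disconnected. This graph depends only on the oriented matroid of the configuration, so we may take the vectors to be integral and primitive. The statement now follows from Example \ref{lawrence}.
\end{proof}

\section{Further remarks and questions}\label{sec5}

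\subsection{Threefolds}
Li \cite{Li} has constructed Bridgeland stability conditions on all smooth complex projective varieties. By Theorem \ref{threefolds} they also exist on every smooth proper three-dimensional algebraic space which is K-equivalent to a smooth projective variety.

The equality of canonical divisors in Theorem \ref{threefolds} cannot be weakened to an inequality, with the equivalence replaced by an embedding. Zhang and Zhang \cite{ZZ} give counterexamples to that part of Kawamata's conjecture in all dimensions starting from three.

\subsection{Cones that are not balanced}
The proofs of Lemmas \ref{vanishing} and \ref{sides} use only the equality $\sum\beta_i=0$. Thus the line bundles given by $W_\sigma(c)$ have no higher extensions between them on any toric crepant resolution of any Gorenstein cone. The balancing condition enters only through \eqref{sweep}, and without it there may be too few of these line bundles.

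For instance, let the Gale dual consist of the vectors $(1,0)$, $(0,1)$ and $(-1,-1)$ of $\Z^2$, each repeated $k\geq2$ times. One of the resolutions is the total space of $\OO(-1,-1)^{\oplus k}$ over $\PP^{k-1}\times\PP^{k-1}$, whose Grothendieck group has rank $k^2$. On the other hand, the average number of lattice points in $c+\nabla_\sigma$ is the area of the zonotope, which is $3k^2/4$. So the following question requires a different method.

\begin{question}
Do all lattice triangulations of an arbitrary lattice polytope give derived equivalent toric stacks?
\end{question}

\begin{thebibliography}{BKR}

\bibitem[Ar]{Ar} M.~Artin, \emph{Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. \textbf{91} (1970), 88--135.

\bibitem[BO]{BO} A.~Bondal, D.~Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the ICM (Beijing, 2002), Vol.~II, 47--56.

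\bibitem[BCS]{BCS} L.~Borisov, L.~Chen, G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005), 193--215.

\bibitem[Br]{Br} T.~Bridgeland, \emph{Flops and derived categories}, Invent. Math. \textbf{147} (2002), 613--632.

\bibitem[BKR]{BKR} T.~Bridgeland, A.~King, M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem[Ch]{Ch} J.-C.~Chen, \emph{Flops and equivalences of derived categories for threefolds with only terminal Gorenstein singularities}, J. Differential Geom. \textbf{61} (2002), 227--261.

\bibitem[CT]{CT} J.-C.~Chen, H.-H.~Tseng, \emph{A note on derived McKay correspondence}, Math. Res. Lett. \textbf{15} (2008), 435--445.

\bibitem[CLS]{CLS} D.~Cox, J.~Little, H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

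\bibitem[HLS]{HLS} D.~Halpern-Leistner, S.~Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020), 735--773.

\bibitem[HRS]{HRS} B.~Huber, J.~Rambau, F.~Santos, \emph{The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings}, J. Eur. Math. Soc. \textbf{2} (2000), 179--198.

\bibitem[Ji]{Ji} Y.~Jiang, \emph{The orbifold cohomology ring of simplicial toric stack bundles}, Illinois J. Math. \textbf{52} (2008), 493--514.

\bibitem[Ka1]{Ka1} Y.~Kawamata, \emph{D-equivalence and K-equivalence}, J. Differential Geom. \textbf{61} (2002), 147--171.

\bibitem[Ka2]{Ka2} Y.~Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005), 211--231.

\bibitem[Ka3]{Ka3} Y.~Kawamata, \emph{Derived categories of toric varieties III}, Eur. J. Math. \textbf{2} (2016), 196--207.

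\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989), 15--36.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge Univ. Press, 1998.

\bibitem[Li]{Li} C.~Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.

\bibitem[Liu]{Liu} G.~Liu, \emph{A counterexample to the extension space conjecture for realizable oriented matroids}, J. Lond. Math. Soc. \textbf{101} (2020), 175--193.

\bibitem[Sa]{Sa} F.~Santos, \emph{Non-connected toric Hilbert schemes}, Math. Ann. \textbf{332} (2005), 645--665.

\bibitem[\v SV]{SV} \v S.~\v Spenko, M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Non-commutative crepant resolutions, an overview}, arXiv:2207.09703.

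\bibitem[ZZ]{ZZ} N.~Zhang, S.~Zhang, \emph{Counterexamples to the inequality part of the DK conjecture in every dimension at least three}, arXiv:2612.01502.

\end{thebibliography}

\end{document}
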